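\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the stability of Gaussian estimates]
{A short proof of the stability of Gaussian heat kernel estimates for random walks among time-dependent conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study variable speed random walks among uniformly elliptic time-dependent conductances on a graph of bounded degree. By a theorem of Huang and Kumagai, which extends one of Delmotte, two-sided Gaussian estimates are equivalent to the parabolic Harnack inequality, and also to volume doubling together with the Poincar\'e inequality. We give a short self-contained proof. The upper bound comes from one linear differential inequality, and the lower bound from a logarithmic energy estimate and the pigeonhole principle. The proof uses no Moser or De Giorgi iteration, no Sobolev inequality and no weighted Poincar\'e inequality.
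\end{abstract}

\maketitle

\section{Introduction}

Gaussian bounds for heat kernels grew out of the regularity theory of De Giorgi, Nash \cite{Na} and Moser \cite{Mo}. Aronson \cite{Ar} showed that the fundamental solution of a uniformly parabolic equation in divergence form on $\bR^d$ lies between two Gaussian functions, even when the coefficients are only measurable. Grigor'yan \cite{Gr1} and Saloff-Coste \cite{SC} found the geometric reason. On a complete manifold, such bounds and the parabolic Harnack inequality hold exactly when volume doubling (VD) and the Poincar\'e inequality (PI) do. Sturm \cite{St} carried this over to local Dirichlet spaces, and Delmotte \cite{De} to graphs. Bounded changes of the coefficients do not affect (VD) or (PI), so the Gaussian bounds are stable.

Huang and Kumagai \cite{HK} examined what survives on a graph whose conductances vary in time. Their examples show that stability is lost for discrete time walks and for constant speed walks. Their main theorem, \cite[Theorem 1.2]{HK}, says that the whole equivalence persists for variable speed walks. The Gaussian bounds on $\bZ^d$ were known from \cite{DD,GOS}. The proof in \cite{HK} is a sketch of how to repeat Delmotte's argument.

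In this note we prove that theorem from first principles. The difficult direction starts from (VD) and (PI), and there are three established routes that allow time-dependent coefficients. Moser's route, taken in \cite{SC,De,HK}, needs a Sobolev inequality, an iteration over $L^p$ norms, and a weighted Poincar\'e inequality obtained from a Whitney covering \cite{Je}. Grigor'yan's route \cite{Gr1} needs a mean value inequality, proved by iteration over level sets, and growth lemmas of Landis type; see \cite{Ko} for a recent account and \cite{DHZ} for related work on graphs. The route of Nash and of Fabes and Stroock \cite{FS}, developed on graphs in \cite{Ba,BC}, proves the on-diagonal and off-diagonal upper bounds in separate stages, and again needs a weighted Poincar\'e inequality for the lower bound.

We keep the order of \cite{FS}: upper bound, lower bound, Harnack inequality. The first two steps are replaced by the following short arguments.

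For the upper bound, we differentiate the $\ell^2$ norm of the heat kernel with the weight $\exp(d(x,\cdot)/\sqrt{1+t})$. The weight decreases in time, and outside a ball of radius about $K\sqrt t$ this alone damps the squared norm at rate $K/t$. Inside the ball, (PI) and conservation of mass give the same damping up to a source term. The result is a linear differential inequality, which gives the on-diagonal and off-diagonal bounds together.

For the lower bound, we use the unweighted inequality (PI) to show only that the heat kernel is not small on two thirds of a space-time cylinder. The same is true of the time-reversed kernel. The two sets must overlap, and the Chapman--Kolmogorov equation then gives a pointwise bound.

Many of the ingredients are borrowed. Exponential weights are due to Davies \cite{Da}, and $L^2$ norms with time-dependent weights to Aronson and Grigor'yan \cite{Ar,Gr2}. The damping is analogous to the confinement that appears in self-similar variables \cite{EK}; confinement is combined with a local inequality of Nash type in, for example, \cite{BGW}. The closest upper bound arguments we know use anchored Nash inequalities. Mourrat and Otto \cite{MO} couple a polynomially weighted norm with the unweighted one through nonlinear differential inequalities on $\bZ^d$, and Chang, Gao and Song \cite{CGS} run an $L^p$ iteration on doubling spaces. The use of $\log u$ to bound the size of the set where $u$ is small is classical \cite{Na,Mo,Gr1}, and the lower bound in \cite{FS} also ends with the Chapman--Kolmogorov equation. We pass from kernel bounds to the Harnack inequality through killed kernels, as in \cite{FS}, and balayage, as in \cite{De}. The converse implications are time-dependent forms of arguments of Kusuoka and Stroock \cite{KS} and Saloff-Coste \cite{SC}; see \cite{GHH} for another derivation of (PI) from overlapping kernels. What we believe to be new is the reduction of the two main estimates to the arguments just described.

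\subsection{Framework and main results}
Let $\bG=(V,E)$ be a connected graph with degrees at most $\Delta$, where $\Delta\ge1$. Write $d$ for the graph distance, $\bB(x,r)=\{y:d(x,y)\le r\}$, and $|A|$ for the cardinality of $A$. The conductances $\mu^{(t)}(x,y)=\mu^{(t)}(y,x)$ vanish unless $\{x,y\}\in E$, and for some $c_1\in(0,1]$,
\begin{equation}\label{eq:ell}
c_1\le\mu^{(t)}(x,y)\le c_1^{-1},\qquad \{x,y\}\in E,\ t\ge0 .
\end{equation}
We only assume that they are measurable in $t$; in \cite{HK} they are right continuous with left limits. Put $M=\Delta/c_1$ and
\begin{align*}
\cL_tf(x)&=\sum_y\mu^{(t)}(x,y)(f(y)-f(x)),\\
\cE_t(f,g)&=\sum_{\{x,y\}\in E}\mu^{(t)}(x,y)(f(x)-f(y))(g(x)-g(y)),
\end{align*}
so that $\sum_V g\,\cL_tf=-\cE_t(f,g)$ for $f,g\in\ell^2(V)$. For $A\subset V$, let $\|\nabla f\|_A^2$ be the sum of $(f(x)-f(y))^2$ over the edges with both ends in $A$. For finite $A$, let $f_A$ be the mean of $f$ over $A$.

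\begin{defn}
(i) The variable speed random walk $\{Y_t\}$ jumps from $x$ to $y$ at rate $\mu^{(t)}(x,y)$ at time $t$. Its heat kernel is $p(s,x;t,y)=P(Y_t=y\mid Y_s=x)$.

(ii) Let $I\subset[0,\infty)$ be an interval and $D\subset V$. A solution on $I\times D$ is a function $u(t,x)$, defined for $t\in I$ and for $x$ in or adjacent to $D$, measurable and locally bounded in $t$, such that for each $x\in D$ the map $u(\cdot,x)$ is locally absolutely continuous and $\partial_tu(t,x)=\cL_tu(t,x)$ for almost every $t$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{HK}}]\label{thm:main}
Under \eqref{eq:ell}, the following are equivalent.

\smallskip\noindent
{\rm(a)} There are $C_1,C_2<\infty$ such that for all $x_0\in V$, $r>0$, $t\ge0$ and $f:V\to\bR$,
\begin{gather}
|\bB(x_0,2r)|\le C_1|\bB(x_0,r)|,\label{eq:VD}\\
\sum_{x\in\bB(x_0,r)}(f(x)-f_{\bB(x_0,r)})^2\le C_2r^2\sum_{x,y\in\bB(x_0,2r)}(f(x)-f(y))^2\mu^{(t)}(x,y).\notag
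\end{gather}
{\rm(b)} Given $\eta\in(0,1)$ and $0<\theta_1<\theta_2<\theta_3<\theta_4$, there is $C_3<\infty$ such that for all $x_0,s,r$, every solution $u\ge0$ on $[s,s+\theta_4r^2]\times\bB(x_0,r)$ satisfies
\[
\sup_{Q_-}u\le C_3\inf_{Q_+}u .
\]
Here $Q_-=[s+\theta_1r^2,s+\theta_2r^2]\times\bB(x_0,\eta r)$ and $Q_+=[s+\theta_3r^2,s+\theta_4r^2]\times\bB(x_0,\eta r)$.

\smallskip\noindent
{\rm(b$^*$)} Statement {\rm(b)} holds when every edge has conductance $1$ at all times.

\smallskip\noindent
{\rm(c)} There are $C_4,C_5,c_6,c_7\in(0,\infty)$ such that for all $x,y\in V$ and $t>0$, with $d=d(x,y)$,
\begin{align}
p(0,x;t,y)&\le\frac{C_4}{|\bB(x,\sqrt t)|}\times
\begin{cases}
\exp\big(-C_5\,d\,(1\vee\log(d/t))\big),& t\le d,\\
\exp(-C_5d^2/t),& t\ge d,
\end{cases}\label{eq:UHK}\\
p(0,x;t,y)&\ge\frac{c_6}{|\bB(x,\sqrt t)|}\exp(-c_7d^2/t),\qquad t\ge d.\label{eq:LHK}
\end{align}
\end{thm}

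\begin{remark}
Statements (b) and (c) concern one fixed family of conductances. To deduce (a), we use (b) for a single choice of $\eta,\theta_i$, or (c) for the starting time $0$ alone. From (a) we obtain (b) for every choice of $\eta,\theta_i$, and (c) for every starting time, with constants that depend on the conductances only through $c_1$.
\end{remark}

It is convenient to allow any enlargement of the ball in the Poincar\'e inequality. For $\kappa\ge1$, let (a$_\kappa$) stand for \eqref{eq:VD} together with
\begin{equation}\label{eq:PI}
\sum_{\bB(x,r)}(f-f_{\bB(x,r)})^2\le Cr^2\|\nabla f\|^2_{\bB(x,\kappa r)}\qquad\text{for all }x,\,r,\,f .
\end{equation}
By \eqref{eq:ell}, (a) is the same as (a$_2$). Write $r_t=\sqrt{1+t}$. The two estimates described above are the following.

\begin{ppn}\label{ppn:upper}
Assume {\rm(a$_\kappa$)}. For all $s,t\ge0$, $\lambda\in[0,1]$ and $x,y\in V$, with $d=d(x,y)$,
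\begin{equation}\label{eq:upper}
p(s,x;s+t,y)\le\frac{Cr_t}{(r_t+d)\,|\bB(x,r_t+d)|}\,\exp(-\lambda d+2M\lambda^2t).
\end{equation}
\end{ppn}

\begin{ppn}\label{ppn:lower}
Assume {\rm(a$_\kappa$)}. For all $s\ge0$, $o\in V$ and $R\ge1$,
\begin{equation}\label{eq:lower}
p(s,x;s+t,y)\ge\frac{c}{|\bB(o,R)|},\qquad x,y\in\bB(o,R),\ \ R^2\le t\le2R^2 .
\end{equation}
\end{ppn}

Here and below, $c$ and $C$ are positive constants that may change from line to line. Unless we say otherwise, they depend only on $\Delta$, $c_1$ and the constants in the hypothesis being used.

\section{Proof}

We begin with some elementary facts. We then derive the theorem from the two propositions, and finally prove the propositions.

For finite $D$, let $p^D\le p$ be the kernel of the walk killed on leaving $D$. As functions of $(t,y)$, the kernels $p$ and $p^D$ are solutions on $V$ and on $D$ respectively, and $p^D$ vanishes off $D$. On a finite set the heat equation is a linear system of ordinary differential equations with non-negative off-diagonal coefficients. So Duhamel's formula holds, and so does the \emph{maximum principle}: a solution that is non-negative at the initial time and off $D$ is non-negative everywhere.

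The total jump rate is at most $M$. Comparing the number of jumps with a Poisson variable gives
\begin{equation}\label{eq:poisson}
p(s,x;s+t,y)\le (Mt)^d/d!,\qquad d=d(x,y).
\end{equation}
Also $|\bB(x,n)|\le(\Delta+1)^n$. If $u\ge0$ is a solution on $[t,t+\tau]\times D$ and $x\in D$, then $\partial_tu(\cdot,x)\ge-Mu(\cdot,x)$. If $y\in D$ is a neighbor of $x$, then $\partial_tu(\cdot,y)\ge-Mu(\cdot,y)+c_1u(\cdot,x)$. Hence
\begin{equation}\label{eq:edge}
u(t+\tau,x)\ge e^{-M\tau}u(t,x),\qquad u(t+\tau,y)\ge c_1\tau e^{-M\tau}u(t,x).
\end{equation}

Given $T$, let $p^*$ be the heat kernel of the reversed conductances $\mu^{((T-t)\vee0)}$, which also satisfy \eqref{eq:ell}. Since $\cL_t$ is symmetric, $\sum_zp(s,x;t,z)p^*(0,y;T-t,z)$ is constant for $t\in[s,T]$. Thus
\begin{equation}\label{eq:rev}
p(s,x;T,y)=p^*(0,y;T-s,x).
\end{equation}
In particular $p$ is doubly stochastic.

By repeated use of \eqref{eq:VD}, when it holds, there is $\beta\ge1$ such that
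\begin{equation}\label{eq:vol}
|\bB(x,R)|\le C\Big(1+\frac{R+d(x,y)}{r}\Big)^\beta|\bB(y,r)|,\qquad x,y\in V,\ \ r,R>0 .
\end{equation}
Suppose that, in addition, \eqref{eq:upper} holds with $\lambda=0$ for some starting time $s$. Let $R\ge1$, $K\ge2$, $x\in\bB(o,R)$ and $0\le t\le2R^2$. Then $r_t\le2R$, and $d(x,z)\ge KR/2$ for $z\notin\bB(o,KR)$. Therefore, with $C$ independent of $K$,
\begin{equation}\label{eq:tail}
p(s,x;s+t,z)\le\frac{C}{K\,|\bB(o,KR)|},\qquad z\notin\bB(o,KR).
\end{equation}

\bigskip
\emph{Proof of Theorem \ref{thm:main}.}
We show that (a$_\kappa$), for any $\kappa$, implies both (b) and (c); that (b) implies (a$_{1/\eta}$); and that (c) implies (a$_\kappa$) for some $\kappa$. Taking $\eta=1/2$ then shows that every (a$_\kappa$) implies (a$_2$), so (a), (b) and (c) are equivalent. Condition (a$_2$) does not involve the conductances. Applying the equivalence to unit conductances therefore gives (a) $\Leftrightarrow$ (b$^*$).

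\medskip
(a$_\kappa$) $\Rightarrow$ (b): There are three steps. In the first two, $R\ge1$ and $B=\bB(o,R)$.

\smallskip
\emph{Step 1: the killed kernel.} Let $x\in B$ and $D=\bB(o,KR)$. The difference $p(s,x;\cdot,\cdot)-p^D(s,x;\cdot,\cdot)$ is a solution on $[s,s+2R^2]\times D$. It vanishes at time $s$, and by \eqref{eq:tail} it is at most $C/(K|B|)$ off $D$. By the maximum principle the same bound holds on $D$. So by \eqref{eq:lower} we can fix a constant $K_0$ such that, for $D=\bB(o,K_0R)$,
\begin{equation}\label{eq:killed}
p^D(s,x;s+t,y)\ge c/|B|,\qquad x,y\in B,\ \ R^2\le t\le2R^2 .
\end{equation}
Note that this step involves only one starting time $s$.

\smallskip
\emph{Step 2: balayage.} We claim that every solution $u\ge0$ on $[s,s+2R^2]\times D$ satisfies
\begin{equation}\label{eq:local}
u(s+R^2,o)\le Cu(s+2R^2,y),\qquad y\in B.
\end{equation}
Let $h$ equal $u$ on $B$, vanish off $D$, and solve the heat equation on $D\setminus B$ with initial value $0$ there. The maximum principle on $D\setminus B$ gives $h\le u$. The function $g=\partial_th-\cL_th$ vanishes on $D\setminus B$, and for $z\in B$,
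\[
g(t,z)=\cL_t(u-h)(t,z)=\sum_{z'\notin B}\mu^{(t)}(z,z')(u-h)(t,z')\ge0 .
\]
This is zero unless $d(o,z)>R-1$. For $y\in B$, Duhamel's formula for $h$ reads
\begin{equation}\label{eq:duh}
u(t,y)=\sum_{z\in B}u(s,z)p^D(s,z;t,y)+\int_s^t\sum_{z\in B}g(\sigma,z)p^D(\sigma,z;t,y)\,d\sigma .
\end{equation}
Put $m=\sum_Bu(s,\cdot)+\int_s^{s+R^2}\sum_Bg(\sigma,\cdot)\,d\sigma$, and evaluate \eqref{eq:duh} at $(s+R^2,o)$. In each non-zero term, either the elapsed time is $R^2$ or the distance exceeds $R-1$. In both cases the ball in \eqref{eq:upper} has radius at least $R$, so the kernel is at most $C/|B|$. Thus $u(s+R^2,o)\le Cm/|B|$. Next evaluate \eqref{eq:duh} at $(s+2R^2,y)$ and discard $\sigma>s+R^2$. By \eqref{eq:killed}, $u(s+2R^2,y)\ge cm/|B|$. This proves \eqref{eq:local}.

\smallskip
\emph{Step 3: chaining.} Let $\gamma$ be a path with $\ell\ge0$ edges from $x$ to $y$. Let $\rho>0$, and let $n\ge1$ be an integer with $n\rho\ge2\ell$. If $u\ge0$ is a solution on $[t-\rho^2,t+n\rho^2]\times\{z:d(z,\gamma)\le K_0\rho\}$, then
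\begin{equation}\label{eq:chain}
u(t,x)\le C^nu(t+n\rho^2,y).
\end{equation}
Indeed, if $\rho\ge1$ then $n\lfloor\rho\rfloor\ge\ell$, so we can traverse $\gamma$ in $n$ steps of length at most $\rho$ and apply \eqref{eq:local} with $R=\rho$ at each step. If $\rho<1$ then $n\ge\ell$, and we apply \eqref{eq:edge} $n$ times with $\tau=\rho^2$, moving along an edge in $\ell$ of them. This gives $u(t+n\rho^2,y)\ge c_1^ne^{-Mn}\rho^{2\ell}u(t,x)$, and $\rho^{2\ell}\ge e^{-2\ell/\rho}\ge e^{-n}$.

Now take $(t_-,x)\in Q_-$ and $(t_+,y)\in Q_+$. Join $x$ to $y$ inside $\bB(x_0,\eta r)$ by a path with $\ell\le2r$ edges, and set $\rho^2=(t_+-t_-)/n$. Since $(\theta_3-\theta_2)r^2\le t_+-t_-\le\theta_4r^2$, we can choose $n$, depending only on $K_0$, $\eta$ and the $\theta_i$, so that
\[
\rho^2\le\theta_1r^2,\qquad K_0\rho\le(1-\eta)r,\qquad n\rho\ge4r .
\]
Then \eqref{eq:chain} applies with $t=t_-$ and gives (b).

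\medskip
(a$_\kappa$) $\Rightarrow$ (c): For $t\ge d$, take $\lambda=d/(4Mt)$ in \eqref{eq:upper}. The exponent is $-d^2/(8Mt)$, as required. For $t\le d$, take $\lambda=1/(4M)$. The exponent is at most $-d/(8M)$, which suffices as long as $d/t\le(eM(\Delta+1))^2$. For larger $d/t$, \eqref{eq:poisson} gives
\[
|\bB(x,\sqrt t)|\,p(0,x;t,y)\le(\Delta+1)^d(eMt/d)^d\le(t/d)^{d/2}.
\]
This proves \eqref{eq:UHK}.

Next, $p(0,x;t/2,x)\ge c/|\bB(x,\sqrt t)|$, by \eqref{eq:lower} if $t\ge2$ and by \eqref{eq:edge} if $t<2$. Put $n=1+\lfloor8d^2/t\rfloor$ and $\rho^2=t/(2n)$, so that $n\rho\ge2d$. Applying \eqref{eq:chain} to $p(0,x;\cdot,\cdot)$ along a geodesic, from $(t/2,x)$ to $(t,y)$, gives \eqref{eq:LHK}.

\medskip
Both converse implications use the following inequality. For finite non-empty $B\subset D$, $0\le s<T$ and any $f$,
\begin{equation}\label{eq:KS}
\Big(\sum_{z\in D}\min_{y\in B}p^D(s,z;T,y)\Big)\sum_B(f-f_B)^2\le\frac{2(T-s)}{c_1}\,\|\nabla f\|_D^2 .
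\end{equation}
To prove it, let $q$ and $\cE'_t$ be the heat kernel and the form of the subgraph induced on $D$. The walk on this subgraph can be coupled to agree with $Y$ until $Y$ leaves $D$, so $q\ge p^D$. Put $h_t(z)=\sum_yq(t,z;T,y)f(y)$, and take norms in $\ell^2(D)$. Since $q$ is doubly stochastic,
\[
\|f\|^2-\|h_s\|^2=\sum_{z,y\in D}q(s,z;T,y)(f(y)-h_s(z))^2 .
\]
This is at least the left side of \eqref{eq:KS}, because $a=f_B$ minimizes $\sum_B(f-a)^2$. On the other hand, $\Psi(t)=\|f\|^2-\|h_t\|^2+2\|h_t-f\|^2$ vanishes at $T$. By \eqref{eq:rev}, $h$ solves the backward equation on the subgraph, so
\[
-\Psi'(t)=4\cE'_t(h_t,f)-2\cE'_t(h_t,h_t)\le2\cE'_t(f,f)\le2c_1^{-1}\|\nabla f\|_D^2 .
\]
Integrating over $[s,T]$ gives \eqref{eq:KS}.

\medskip
(c) $\Rightarrow$ (a$_\kappa$) for some $\kappa$: For $r\ge2$, sum \eqref{eq:LHK} with $t=r^2$ over $y\in\bB(x,2r)$ to get \eqref{eq:VD}. For $r<2$, use the bound on the degrees.

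In both cases of \eqref{eq:UHK} the exponential is at most $e^{C_5(1-d/r_t)}$. Also $|\bB(x,r_t)|\le(\Delta+1)|\bB(x,\sqrt t)|$. By \eqref{eq:vol} we obtain \eqref{eq:upper} for $\lambda=s=0$, and hence \eqref{eq:tail} for $s=0$. Moreover, \eqref{eq:LHK} gives \eqref{eq:lower} for $s=0$ and $t=2R^2$. Step 1 now yields \eqref{eq:killed} for these $s$ and $t$, with some constant $K_0$. So for $B=\bB(o,R)$, $D=\bB(o,K_0R)$, $s=0$ and $T=2R^2$, the first factor in \eqref{eq:KS} is at least $c$. This is \eqref{eq:PI} with $\kappa=K_0$ for radii at least $1$. Smaller balls are single points.

\medskip
(b) $\Rightarrow$ (a$_{1/\eta}$): Put $\theta=\theta_3-\theta_2$. By (b), every solution $u\ge0$ on $[t-\theta_2R^2,\infty)\times\bB(o,R)$ satisfies
\begin{equation}\label{eq:useb}
u(t,o)\le C_3u(t+\theta R^2,y),\qquad y\in\bB(o,\eta R).
\end{equation}
Let $D=\bB(o,r)$, $s=\theta_2r^2$, $k=\lceil4\theta_2/(\theta\eta^2)\rceil$ and $t=s+k\theta r^2$, so that $t-s\ge\theta_2(2r/\eta)^2$. Define $u(\sigma,y)=1$ for $\sigma<s$ and $u(\sigma,y)=\sum_{z\in D}p^D(s,z;\sigma,y)$ for $\sigma\ge s$. This is a solution on $[0,\infty)\times D$, so $k$ applications of \eqref{eq:useb} with $R=r$ give
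\begin{equation}\label{eq:survive}
\sum_{z\in D}p^D(s,z;t,o)\ge C_3^{-k}.
\end{equation}
(If (b) is assumed only for continuous boundary values, let them fall linearly from $1$ to $0$ during $[s,s+\vep]$, and let $\vep\to0$.)

Apply \eqref{eq:useb} with $R=2r/\eta$ to $p(s,z;\cdot,\cdot)$ and sum over $y$. This gives $p(s,z;t,o)\le C_3/|\bB(o,2r)|$. By \eqref{eq:survive}, $|\bB(o,2r)|\le C_3^{k+1}|\bB(o,r)|$, which is \eqref{eq:VD}.

Finally, apply \eqref{eq:useb} with $R=r$ to $p^D(s,z;\cdot,\cdot)$. By \eqref{eq:survive}, for $B=\bB(o,\eta r)$ and $T=t+\theta r^2$ the first factor in \eqref{eq:KS} is at least $C_3^{-k-1}$. Since $T-s=(k+1)\theta r^2$, this is \eqref{eq:PI} with $\kappa=1/\eta$.
\qed

\bigskip
\emph{Proof of Proposition \ref{ppn:upper}.}
We first recall the standard covering argument showing that for each $\vep>0$ there is $C_\vep$ with
\begin{equation}\label{eq:nash}
\sum_{\bB(x,R)}f^2\le\vep R^2\|\nabla f\|_V^2+\frac{C_\vep}{|\bB(x,R)|}\Big(\sum_{\bB(x,2R)}|f|\Big)^2\qquad\text{for all }x,\,R,\,f .
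\end{equation}
For $\delta\in(0,1)$, take a maximal set of points $z_i\in\bB(x,R)$ with mutual distances greater than $\delta R$. The balls $B_i=\bB(z_i,\delta R)$ cover $\bB(x,R)$ and lie in $\bB(x,2R)$. The balls $\bB(z_i,\delta R/2)$ are disjoint, so by \eqref{eq:vol} the overlap of the balls $\bB(z_i,\kappa\delta R)$ is bounded independently of $\delta$. By \eqref{eq:PI},
\[
\sum_{B_i}f^2\le C\delta^2R^2\|\nabla f\|^2_{\bB(z_i,\kappa\delta R)}+\frac1{|B_i|}\Big(\sum_{B_i}|f|\Big)^2,
\]
and $|B_i|\ge c\delta^\beta|\bB(x,R)|$. Summing over $i$ and taking $\delta$ small gives \eqref{eq:nash}.

After a time shift we may take $s=0$. Abbreviate $r=r_t$ and set
\[
\psi(t,y)=\Big(\lambda+\frac1r\Big)d(x,y),\qquad w(t,y)=e^{\psi(t,y)}p(0,x;t,y),\qquad J(t)=\sum_yw(t,y)^2 .
\]
By \eqref{eq:poisson} we may differentiate term by term. For almost every $t$,
\[
J'=-2\cE_t(e^\psi w,e^{-\psi}w)-r^{-3}\sum_yd(x,y)w(y)^2 .
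\]
An edge $\{y,z\}$ contributes to $\cE_t(e^\psi w,e^{-\psi}w)$ its conductance times
\[
(w(y)-w(z))^2-2w(y)w(z)(\cosh a-1),\qquad a=\psi(y)-\psi(z).
\]
Here $|a|\le\lambda+1/r\le2$, so $\cosh a-1\le a^2\le2(\lambda^2+r^{-2})$. Also $2w(y)w(z)\le w(y)^2+w(z)^2$. Put $K=4M+\beta$. Since $d(x,y)\ge Kr$ outside $\bB(x,Kr)$, we get
\[
J'\le-2c_1\|\nabla w\|_V^2+4M\Big(\lambda^2+\frac1{r^2}\Big)J-\frac K{r^2}J+\frac K{r^2}\sum_{\bB(x,Kr)}w^2 .
\]
Bound the last sum by \eqref{eq:nash} with $R=Kr$ and $\vep=2c_1/K^3$. The gradient terms cancel. Since $p$ has total mass one and $4K\lambda r\le4K^2+\lambda^2(1+t)$,
\[
\Big(\sum_{\bB(x,2Kr)}w\Big)^2\le e^{4K(\lambda r+1)}\le Ce^{4M\lambda^2t}.
\]
We arrive at the linear inequality
\begin{equation}\label{eq:ode}
J'\le\Big(4M\lambda^2-\frac{\beta}{1+t}\Big)J+\frac{Ce^{4M\lambda^2t}}{r^2\,|\bB(x,r)|},\qquad J(0)=1 .
\end{equation}
Multiply by $(1+t)^\beta e^{-4M\lambda^2t}$ and integrate. By \eqref{eq:vol}, $|\bB(x,r_t)|\le C(r_t/r_\sigma)^\beta|\bB(x,r_\sigma)|$ for $\sigma\le t$, and in particular $|\bB(x,r_t)|\le Cr_t^\beta$. Hence
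\[
r_t^{2\beta}e^{-4M\lambda^2t}J(t)\le1+\frac{Cr_t^\beta}{|\bB(x,r_t)|}\int_0^tr_\sigma^{\beta-2}\,d\sigma\le\frac{Cr_t^{2\beta}}{|\bB(x,r_t)|}.
\]
That is, $J(t)\le Ce^{4M\lambda^2t}/|\bB(x,r_t)|$.

The same bound holds for $p^*$. By \eqref{eq:rev} with $T=t$,
\[
p(0,x;t,y)=\sum_zp(0,x;t/2,z)\,p^*(0,y;t/2,z).
\]
Using $d\le d(x,z)+d(y,z)$, $r_{t/2}\le r$, the Cauchy--Schwarz inequality and \eqref{eq:vol}, we find
\[
e^{(\lambda+1/r)d}\,p(0,x;t,y)\le\frac{Ce^{2M\lambda^2t}}{\sqrt{|\bB(x,r_{t/2})|\,|\bB(y,r_{t/2})|}}\le\frac{C(1+d/r)^\beta e^{2M\lambda^2t}}{|\bB(x,r+d)|}.
\]
Since $(1+d/r)^\beta e^{-d/r}\le Cr/(r+d)$, this gives \eqref{eq:upper}.
\qed

\bigskip
\emph{Proof of Proposition \ref{ppn:lower}.}
Take $s=0$, fix $T\in[R^2,2R^2]$, and let $I=[T/3,2T/3]$. Proposition \ref{ppn:upper} makes \eqref{eq:tail} available. Applying it with $2^jK$ in place of $K$ on each annulus $\bB(o,2^{j+1}KR)\setminus\bB(o,2^jKR)$, $j\ge0$, we see that for $t\le T$ the mass of $p(0,x;t,\cdot)$ outside $\bB(o,KR)$ is at most $C/K$. Fix $K$ so that this is at most $1/4$, and put
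\[
B=\bB(o,KR),\qquad B'=\bB(o,\kappa KR),\qquad N=|B|,\qquad u(t,z)=Np(0,x;t,z).
\]
For $t\in I$, the mean of $u(t,\cdot)$ over $B$ is at least $3/4$. By \eqref{eq:upper} and \eqref{eq:vol}, $u\le A$ on $I\times V$ for a constant $A$. So the set $G_t=\{z\in B:u(t,z)\ge1/2\}$ has at least $N/(4A)$ points.

For $L\ge3$, let $S_t=\{z\in B:u(t,z)\le e^{-L}\}$. We claim that, with $C$ independent of $L$,
\begin{equation}\label{eq:small}
\frac3T\int_I|S_t|\,dt\le\frac{CN}{L}.
\end{equation}
Put $f=\log(u+e^{-L})$, so that $\partial_tf(z)=\sum_{z'}\mu^{(t)}(z,z')(e^{f(z')-f(z)}-1)$. Let $\phi(z)=1\wedge(2-d(o,z)/(\kappa KR))_+$. Writing $a=f(z')-f(z)$, we have
\[
\frac d{dt}\sum_V\phi^2f=\sum_{\{z,z'\}\in E}\mu^{(t)}(z,z')\big[\phi(z)^2(e^a-1)+\phi(z')^2(e^{-a}-1)\big].
\]
On edges inside $B'$, where $\phi=1$, the bracket equals $2\cosh a-2\ge a^2$. On every edge it is at least $-(\phi(z)-\phi(z'))^2\ge-R^{-2}$, by the inequality of arithmetic and geometric means. At most $CN$ edges meet the support of $\phi$. Therefore
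\[
\frac d{dt}\sum_V\phi^2f\ge c_1\|\nabla f\|_{B'}^2-CN/R^2 .
\]
Since $-L\le f\le\log(A+1)$ on $I\times V$, integration gives $\int_I\|\nabla f\|_{B'}^2\,dt\le CNL$.

On the other hand, the values of $f$ on $G_t$ exceed those on $S_t$ by at least $L-\log4\ge L/2$. By \eqref{eq:PI},
\[
|G_t|\,|S_t|\,\frac{L^2}4\le\frac12\sum_{z,z'\in B}(f(z)-f(z'))^2=N\sum_B(f-f_B)^2\le CNR^2\|\nabla f\|_{B'}^2 .
\]
Integrating over $I$ and using $|G_t|\ge N/(4A)$ proves \eqref{eq:small}.

By \eqref{eq:rev}, and because $I$ is symmetric about $T/2$, the bound \eqref{eq:small} also holds for the sets $S_t^*$ defined in the same way from $u^*(t,z)=Np(t,z;T,y)$. Fix $L$ so that $C/L\le1/3$. Then $|S_t|+|S_t^*|\le2N/3$ for some $t\in I$. At this time, both $u$ and $u^*$ exceed $e^{-L}$ on at least $N/3$ points of $B$. Hence
\[
p(0,x;T,y)=\frac1{N^2}\sum_zu(t,z)u^*(t,z)\ge\frac{e^{-2L}}{3N}\ge\frac{c}{|\bB(o,R)|},
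\]
which is \eqref{eq:lower}.
\qed

\begin{remark}
The derivatives of $J$ and of $\sum\phi^2f$, and the identity \eqref{eq:rev}, all use the symmetry of every $\cL_t$ with respect to one fixed measure. Discrete time walks and constant speed walks have no such measure in general. This is why the proof does not apply to the counterexamples in \cite[Propositions 1.4 and 1.5]{HK}.
\end{remark}

\begin{thebibliography}{GHH}

\bibitem[Ar]{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967), 890--896.

\bibitem[Ba]{Ba} M. T. Barlow, \emph{Random Walks and Heat Kernels on Graphs}, London Math. Soc. Lecture Note Ser. 438, Cambridge Univ. Press, 2017.

\bibitem[BC]{BC} M. T. Barlow and X. Chen, Gaussian bounds and parabolic Harnack inequality on locally irregular graphs, \emph{Math. Ann.} \textbf{366} (2016), 1677--1720.

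\bibitem[BGW]{BGW} F. Bolley, A. Guillin and X. Wang, Non ultracontractive heat kernel bounds by Lyapunov conditions, arXiv:1311.2221.

\bibitem[CGS]{CGS} D. Chang, J. Gao and Y. Song, The Davies method for heat kernel upper bounds of Dirichlet forms on doubling metric measure spaces, arXiv:2612.46928.

\bibitem[Da]{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} \textbf{109} (1987), 319--333.

\bibitem[De]{De} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

\bibitem[DD]{DD} T. Delmotte and J.-D. Deuschel, On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model, \emph{Probab. Theory Related Fields} \textbf{133} (2005), 358--390.

\bibitem[DHZ]{DHZ} A. Dembo, R. Huang and T. Zheng, Random walks among time increasing conductances: heat kernel estimates, arXiv:1705.07534.

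\bibitem[EK]{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, \emph{Nonlinear Anal.} \textbf{11} (1987), 1103--1133.

\bibitem[FS]{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} \textbf{96} (1986), 327--338.

\bibitem[GOS]{GOS} G. Giacomin, S. Olla and H. Spohn, Equilibrium fluctuations for $\nabla\varphi$ interface model, \emph{Ann. Probab.} \textbf{29} (2001), 1138--1172.

\bibitem[Gr1]{Gr1} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} \textbf{182} (1991), 55--87.

\bibitem[Gr2]{Gr2} A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, \emph{J. Differential Geom.} \textbf{45} (1997), 33--52.

\bibitem[GHH]{GHH} Q. Guo, X. Huang and Y. C. Huang, Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities, arXiv:2607.15522.

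\bibitem[HK]{HK} R. Huang and T. Kumagai, Stability and instability of Gaussian heat kernel estimates for random walks among time-dependent conductances, \emph{Electron. Commun. Probab.} \textbf{21} (2016); arXiv:1506.02193.

\bibitem[Je]{Je} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, \emph{Duke Math. J.} \textbf{53} (1986), 503--523.

\bibitem[Ko]{Ko} S. C. Kohlmeier, The parabolic Harnack inequality on weighted Riemannian manifolds, arXiv:2606.19289.

\bibitem[KS]{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{34} (1987), 391--442.

\bibitem[Mo]{Mo} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} \textbf{17} (1964), 101--134.

\bibitem[MO]{MO} J.-C. Mourrat and F. Otto, Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments, \emph{J. Funct. Anal.} \textbf{270} (2016), 201--228.

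\bibitem[Na]{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} \textbf{80} (1958), 931--954.

\bibitem[SC]{SC} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Internat. Math. Res. Notices} (1992), no. 2, 27--38.

\bibitem[St]{St} K.-T. Sturm, Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.} \textbf{75} (1996), 273--297.

\end{thebibliography}

\end{document}
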